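\documentclass[11pt]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\,{\rm d}}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof for the continuous versus periodic stopping game]{A short proof of equilibrium in the stopping game with \\ continuous versus periodic exercise opportunities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez, Rodosthenous and Yamazaki constructed a Nash equilibrium for a stopping game on a spectrally positive L\'evy process, in which one player may stop at any time and the other only at Poisson times. We give a short, self-contained proof of their theorem, with the same thresholds and value functions. It consists of one martingale, one tangent inequality and the intermediate value theorem. From fluctuation theory it takes only the existence of the scale function. We also show that the equilibrium thresholds are always unique.

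\medskip
\noindent AMS 2020 Subject Classifications: 60G51, 60G40, 91A15.
\end{abstract}

\maketitle

\section{Introduction}

Two players compete for a single asset whose value follows a spectrally positive L\'evy process $X$. Player $C$ may claim it at any moment, player $P$ only when an independent Poisson clock rings, and only the earlier claim is rewarded. This game is due to P\'erez, Rodosthenous and Yamazaki \cite{PRY}, to whom we refer for its applications. For decreasing concave rewards, their main result \cite[Theorem 5.3]{PRY} gives a Nash equilibrium over all stopping strategies in terms of two explicitly characterised levels $a^*<l^*$. Player $C$ stops when $X$ falls below $a^*$, and player $P$ stops at the first ring that finds $X$ below $l^*$. Our purpose is to prove this result by elementary means.

\smallskip
{\bf Motivation.}
The proof in \cite{PRY}, which is the only one we know of, has four stages. The values of threshold strategies are computed from two-sided exit, overshoot and resolvent identities. Two best-response maps are then analysed and composed. Optimality for player $C$ is deduced from the average problem theorem of Long and Zhang \cite[Theorem 2.2]{LZ}. Optimality for player $P$ uses that theorem again, together with regularity of the value function, generator computations, It\^o's formula and a discrete-time verification argument. The proof below needs none of these tools, and it assumes no result of \cite{PRY} or of optimal stopping theory.

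\smallskip
{\bf Mathematical contributions.}
The simplification comes from three observations.
\begin{enumerate}
\item {\it One martingale serves both players} (Lemma \ref{lem:mart}). It is read off from the Laplace transform that defines the scale function. It gives the values of all threshold strategies as well as the bounds for arbitrary strategies, with no distinction between bounded and unbounded variation.
\item {\it The rewards are concave, while the relevant harmonic functions are convex.} Tangency at one point therefore gives a global inequality (Lemma \ref{lem:tan}). This solves the problem of player $C$ and supplies the one delicate inequality for player $P$.
\item {\it The gap $l-a$ is the convenient unknown.} In this variable, the condition for player $C$ is solved by inverting $-f_c'/f_c$, where $f_c$ is that player's reward. A single scalar equation remains (Proposition \ref{prop:exist}).
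\end{enumerate}
The scalar equation turns out to have exactly one root (Proposition \ref{prop:unique}). Hence the uniqueness criterion of \cite[Proposition 4.12]{PRY} always holds, and the Pareto selection of \cite[Proposition 4.13]{PRY} is never required. This supplement appears to be new. It is not used in the proof of the main theorem.

Several ingredients are borrowed. The payoff formulae, the functions $I$ and $J$ of Section \ref{sec:thr} and the formula for $\partial_lJ$ are due to \cite{PRY}. So is the idea of comparing player $P$ with an unconstrained single player on part of the state space. Martingales built from scale functions appear in \cite{AKP}, and related identities for occupation times and Poisson observations are in \cite{AIZ,LP,LRZ}. Bounding a stopping problem by a positive martingale is the method of Beibel and Lerche \cite{BL1,BL2}, extended to one-sided jumps in \cite{CPT}. Lemma \ref{lem:tan} is a variant of it, close to the harmonic majorants of \cite{CI} and to the concavity method of \cite{Day,DK} for diffusions. The last step for player $P$ is a martingale form of the verification argument of Dupuis and Wang \cite{DW}. For other routes to threshold optimality under L\'evy models see \cite{EK,LY}, and for games in which both players face Poisson constraints see \cite{Gap,HLW}.

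\smallskip
{\bf Structure of the paper.}
Section \ref{sec:prob} describes the game. Section \ref{sec:fluc} introduces the martingale and evaluates threshold strategies. The thresholds are constructed in Section \ref{sec:thr}, and the main theorem is proved in Section \ref{sec:opt}. Appendices \ref{app:mart} and \ref{app:unique} contain the proofs of the martingale property and of uniqueness.

\section{Problem formulation}\label{sec:prob}

Let $X$ be a L\'evy process that has no negative jumps and is not a subordinator. It starts from $x$ under $\p_x$. Let $T^{(1)}<T^{(2)}<\cdots$ be the arrival times of an independent Poisson process $N$ of rate $\lambda>0$. Stopping times and martingales refer to the usual augmentation of the filtration of $(X,N)$.

Player $C$ chooses $\tau$ in the set $\mathcal T_c$ of all stopping times. Player $P$ chooses $\sigma$ in the set $\mathcal T_p$ of stopping times with values in $\{T^{(1)},T^{(2)},\dots\}\cup\{\infty\}$. For a discount rate $q>0$, their payoffs are
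\[
V_c(\tau,\sigma;x):=\E_x\big[e^{-q\tau}f_c(X_\tau)1_{\{\tau<\sigma\}}\big],\qquad
V_p(\tau,\sigma;x):=\E_x\big[e^{-q\sigma}f_p(X_\sigma)1_{\{\sigma<\tau\}}\big].
\]
A pair $(\tau^*,\sigma^*)$ is a Nash equilibrium at $x$ if $\tau^*$ maximises $V_c(\cdot,\sigma^*;x)$ over $\mathcal T_c$ and $\sigma^*$ maximises $V_p(\tau^*,\cdot\,;x)$ over $\mathcal T_p$. The following is assumed throughout.

\begin{assump}\label{ass}
For $i\in\{c,p\}$, the reward $f_i:\R\to\R$ is $C^1$, concave and strictly decreasing, and it vanishes at a point $\ol x_i$. Moreover, $\ol x_c\le\ol x_p$.
\end{assump}

In particular, $f_i'<0$ everywhere, and $|f_i(x)|$ grows at most linearly as $x\to-\infty$. The threshold strategies and their values are
\[
\tau_a^-:=\inf\{t>0:X_t<a\},\qquad T_l^-:=\inf\{T^{(n)}:X_{T^{(n)}}<l\},\qquad v_i(x;a,l):=V_i(\tau_a^-,T_l^-;x).
\]
If $x<a$, then $\tau_a^-=0$, so $v_c(x;a,l)=f_c(x)$ and $v_p(x;a,l)=0$. If $x\ge a$, then $X$ stays in $[a,\infty)$ up to time $\tau_a^-$ and $X_{\tau_a^-}=a$ on $\{\tau_a^-<\infty\}$, because there are no negative jumps. By independence, almost surely no $T^{(n)}$ coincides with $\tau_a^-$ or with a jump time of $X$.

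\begin{remark}\label{rem:scope}
Assumption \ref{ass} follows from \cite[Assumption 4.1]{PRY}, which requires $f_c\le f_p$ in place of $\ol x_c\le\ol x_p$. We do not need \cite[Assumption 4.2]{PRY}. The strategy sets in \cite{PRY} are contained in ours, since the players there observe at most $(X,N)$. A threshold equilibrium in our sense is therefore also one in theirs.
\end{remark}

\section{Fluctuation identities}\label{sec:fluc}

\subsection{Scale functions}
We use the following textbook facts; see \cite[Section 8.1 and Theorem 8.1(i)]{K}. For $\theta\ge0$ we have $\E_0[e^{-\theta X_t}]=e^{t\psi(\theta)}$, where $\psi$ is finite and convex, $\psi(0)=0$ and $\psi(\infty)=\infty$. For $r>0$, let $\Phi(r)$ be the positive root of $\psi=r$. There is a function $W=W^{(q+\lambda)}\ge0$, zero on $(-\infty,0)$ and continuous and strictly increasing on $[0,\infty)$, such that
\begin{equation}\label{W}
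\int_0^\infty e^{-\theta u}W(u)\diff u=\frac1{\psi(\theta)-q-\lambda},\qquad\theta>\Phi(q+\lambda).
\end{equation}

Write $\Phi:=\Phi(q)$, so that $e^{-qt-\Phi X_t}$ is a positive martingale. Since $f_i(x)$ is bounded above by a multiple of $e^{-\Phi x}$, all payoffs are well defined in $[-\infty,\infty)$. For $x,l\in\R$, put
\[
Z(x):=e^{\Phi x}+\lambda\int_0^xe^{\Phi(x-u)}W(u)\diff u,\qquad
\Gamma(x;l):=\int_0^{l-x}f_p(x+u)W(u)\diff u .
\]
Both integrals vanish when their upper limit is negative. The function $Z$, denoted by $Z^{(q+\lambda)}(\cdot\,;\Phi(q))$ in \cite{PRY}, is positive and continuous, with $Z(0)=1$ and
\begin{equation}\label{Zder}
Z'=\Phi Z+\lambda W>0\qquad\text{on }\R\setminus\{0\}.
\end{equation}
Thus $Z$ is increasing. By \eqref{Zder} again so is $Z'$, and hence $Z$ is {\it convex} on $\R$.

\subsection{Computation of $v_c$ and $v_p$}
The next lemma is proved in Appendix \ref{app:mart}, directly from \eqref{W}.

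\begin{lemma}\label{lem:mart}
Fix $l,\gamma\in\R$, and let $f$ be either $0$ or $f_p$. Define
\begin{equation}\label{w}
w(x):=\gamma Z(l-x)-\lambda\int_0^{l-x}f(x+u)W(u)\diff u,\qquad x\in\R,
\end{equation}
and $\Delta_n:=e^{-qT^{(n)}}(f-w)(X_{T^{(n)}})1_{\{X_{T^{(n)}}<l\}}$. Then, under every $\p_x$,
\[
M_t:=e^{-qt}w(X_t)+\sum_{n:\,T^{(n)}\le t}\Delta_n,\qquad t\ge0,
\]
is a right-continuous martingale.
\end{lemma}

Let $x\ge a$ and $\sigma\in\mathcal T_p$. The function $w$ is continuous and equals $\gamma e^{\Phi(l-\cdot)}$ on $[l,\infty)$, so $w$ and $(f-w)1_{(-\infty,l)}$ are bounded on $[a,\infty)$. Hence $|M_{t\wedge\sigma\wedge\tau_a^-}|$ is dominated by a multiple of $1+\sum_ne^{-qT^{(n)}}$, which has mean $1+\lambda/q$. Optional sampling and $t\to\infty$ give
\begin{equation}\label{stop}
w(x)=w(a)\,\E_x\big[e^{-q\tau_a^-}1_{\{\tau_a^-<\sigma\}}\big]
+\E_x\bigg[e^{-q\sigma}w(X_\sigma)1_{\{\sigma<\tau_a^-\}}+\sum_{n:\,T^{(n)}\le\sigma\wedge\tau_a^-}\Delta_n\bigg].
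\end{equation}
For $\sigma=T_l^-$, only the term with $T^{(n)}=T_l^-$ can contribute to the sum, and so
\begin{equation}\label{stopl}
w(x)=w(a)\,\E_x\big[e^{-q\tau_a^-}1_{\{\tau_a^-<T_l^-\}}\big]+\E_x\big[e^{-qT_l^-}f(X_{T_l^-})1_{\{T_l^-<\tau_a^-\}}\big].
\end{equation}
This recovers the formulae of \cite[Propositions 3.5 and 3.7]{PRY}.

\begin{proposition}\label{prop:val}
For $a,l\in\R$ and $x\ge a$, we have $\E_x\big[e^{-q\tau_a^-}1_{\{\tau_a^-<T_l^-\}}\big]=Z(l-x)/Z(l-a)$ and
\begin{equation}\label{val}
v_c(x;a,l)=f_c(a)\frac{Z(l-x)}{Z(l-a)},\qquad
v_p(x;a,l)=\lambda\Gamma(a;l)\frac{Z(l-x)}{Z(l-a)}-\lambda\Gamma(x;l).
\end{equation}
\end{proposition}

\begin{proof}
For the first two identities, take $f=0$ and $\gamma=1$ in \eqref{stopl}. For the third, take $f=f_p$ and $\gamma=\lambda\Gamma(a;l)/Z(l-a)$, which makes $w(a)=0$.
\end{proof}

\section{Construction of the threshold strategies}\label{sec:thr}

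\subsection{First-order conditions}
For $\delta\ge0$, let $\Lambda(\delta):=\Phi+\lambda W(\delta)/Z(\delta)$. This function is continuous, is at least $\Phi$, and equals $Z'/Z$ on $(0,\infty)$. As in \cite{PRY}, define
\begin{align*}
I(a;l)&:=f_c'(a)+\Lambda(l-a)f_c(a),&&a\le l,\\
J(l;x)&:=f_p(l)Z(l-x)-\lambda\Gamma(x;l),&&x,l\in\R,
\end{align*}
and consider the system
\begin{equation}\label{sys}
a\le l,\qquad I(a;l)=0,\qquad J(l;a)=0.
\end{equation}
Every pair $(a^*,l^*)$ in the main theorem of \cite{PRY} solves \eqref{sys} by its definition. We shall prove that every solution of \eqref{sys} gives an equilibrium.

The function $h_p:=f_p'+\Phi f_p$ is continuous and strictly decreasing. We have
\begin{equation}\label{J}
J(l;x)=f_p(x)+\int_x^lh_p(y)Z(y-x)\diff y,\qquad x,l\in\R.
\end{equation}
Indeed, both sides are continuous in $l$, they agree at $l=x$, and by \eqref{Zder} they have the same derivative in $l$ elsewhere.

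\subsection{Existence and uniqueness of the thresholds}

\begin{proposition}\label{prop:exist}
The system \eqref{sys} has a solution $(a^*,l^*)$ with $l^*<\ol x_p$. Every solution $(a,l)$ satisfies $a<\ol x_c\wedge l$ and $h_p(l)<0$.
\end{proposition}

\begin{proof}
On $(-\infty,\ol x_c)$, the function $\kappa:=-f_c'/f_c$ is positive, continuous and strictly increasing. It tends to $\infty$ at $\ol x_c$. It tends to $0$ at $-\infty$, because concavity gives $\kappa(x)\le1/(\ol x_c-x)$. Thus $\kappa$ is a homeomorphism onto $(0,\infty)$. Since $I(a;l)<0$ whenever $a\ge\ol x_c$, we obtain for $\delta\ge0$ that
\[
I(a;a+\delta)=0\quad\Longleftrightarrow\quad a=A(\delta):=\kappa^{-1}(\Lambda(\delta)).
\]
Here $A$ is continuous, with values in $[\kappa^{-1}(\Phi),\ol x_c)$. The solutions of \eqref{sys} are therefore the pairs $(A(\delta),A(\delta)+\delta)$ for which
\begin{equation}\label{G}
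G(\delta):=J\big(A(\delta)+\delta;A(\delta)\big)=0.
\end{equation}
As $A$ is bounded and $A(0)<\ol x_p$, there is a smallest $\delta_1>0$ with $A(\delta_1)+\delta_1=\ol x_p$. Then
\[
G(0)=f_p(A(0))>0\qquad\text{and}\qquad G(\delta_1)=-\lambda\Gamma(A(\delta_1);\ol x_p)<0,
\]
so the continuous function $G$ has a root in $(0,\delta_1)$. This proves the first claim.

Any solution has $a<\ol x_c\le\ol x_p$, and hence $f_p(a)>0$. By \eqref{J}, $\int_a^lh_p(y)Z(y-a)\diff y<0$. This forces $a<l$ and, since $h_p$ is decreasing, $h_p(l)<0$.
\end{proof}

The following supplement is proved in Appendix \ref{app:unique} and is not needed in Section \ref{sec:opt}.

\begin{proposition}\label{prop:unique}
The pair $(a^*,l^*)$ is the only solution of \eqref{sys}. Moreover, let $(a,l)\in\R^2$ and $x>a\vee l$. If $a$ maximises $v_c(x;\cdot,l)$ and $l$ maximises $v_p(x;a,\cdot)$, then $(a,l)=(a^*,l^*)$.
\end{proposition}

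\section{Optimality over all stopping times}\label{sec:opt}

We use the next lemma once for each player.

\begin{lemma}[Tangent inequality]\label{lem:tan}
Let $f\in\{f_c,f_p\}$. Let $\phi:\R\to(0,\infty)$ be convex, with a derivative $\phi'(y)<0$ at some point $y$, and put
\[
\alpha:=f'(y)/\phi'(y)>0,\qquad\beta:=f(y)-\alpha\phi(y).
\]
\begin{enumerate}
\item[(i)] We have $f\le\alpha\phi+\beta$ on $\R$.
\item[(ii)] Let $D$ be a $[0,1]$-valued process with $D_0=1$ such that $D_t\phi(X_t)$ is a right-continuous $\p_x$-martingale. If $\beta\ge0$, then every stopping time $\tau$ satisfies
\[
\E_x\big[D_\tau f(X_\tau)1_{\{\tau<\infty\}}\big]\le\alpha\phi(x)+\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The concave function $f-\alpha\phi$ has zero derivative at $y$, so its maximum is $\beta$. This is (i). If $\beta\ge0$, then (i) gives $D_tf(X_t)\le\alpha D_t\phi(X_t)+\beta$. The right-hand side is a non-negative martingale, so (ii) follows from optional sampling and Fatou's lemma.
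\end{proof}

We can now prove the main result. By Remark \ref{rem:scope}, it contains \cite[Theorem 5.3]{PRY}.

\begin{theorem}\label{thm}
Let $(a^*,l^*)$ be any solution of \eqref{sys}; one exists by Proposition \ref{prop:exist}. Then $(\tau_{a^*}^-,T_{l^*}^-)$ is a Nash equilibrium at every $x\in\R$, that is,
\[
v_c(x;a^*,l^*)=\sup_{\tau\in\mathcal T_c}V_c(\tau,T_{l^*}^-;x),\qquad
v_p(x;a^*,l^*)=\sup_{\sigma\in\mathcal T_p}V_p(\tau_{a^*}^-,\sigma;x).
\]
These values are given by \eqref{val} for $x\ge a^*$, and are $f_c(x)$ and $0$, respectively, for $x<a^*$.
\end{theorem}

\begin{proof}
Write $(a,l)$ for $(a^*,l^*)$. Recall from Proposition \ref{prop:exist} that $a<l$ and $h_p(l)<0$.

\smallskip
{\it Step I. Player $C$.}
Let $\phi:=Z(l-\cdot)$ and $D_t:=e^{-qt}1_{\{t<T_l^-\}}$. The function $\phi$ is positive and convex, and $\phi'<0$ on $(-\infty,l)$. With $f=0$ and $\gamma=1$ in Lemma \ref{lem:mart}, the process $D_t\phi(X_t)=M_{t\wedge T_l^-}$ is a martingale.

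Fix $x\in\R$, and apply Lemma \ref{lem:tan} to $f_c$ at the point $y:=x\wedge a$. Concavity gives $|f_c'(y)|\le|f_c'(a)|$, and convexity gives $|\phi'(y)|\ge|\phi'(a)|$. Hence
\[
\alpha=\frac{f_c'(y)}{\phi'(y)}\le\frac{f_c'(a)}{\phi'(a)}=\frac{f_c(a)}{\phi(a)},
\]
where the last equality is the condition $I(a;l)=0$. Part (i) of the lemma, evaluated at $a$, now yields $\beta\ge f_c(a)-\alpha\phi(a)\ge0$. By part (ii),
\[
V_c(\tau,T_l^-;x)\le\alpha\phi(x)+\beta\qquad\text{for all }\tau\in\mathcal T_c.
\]
If $x<a$, then $y=x$ and the right-hand side is $f_c(x)$. If $x\ge a$, then $y=a$, so $\alpha=f_c(a)/\phi(a)$ and $\beta=0$. In both cases the right-hand side equals $v_c(x;a,l)$.

\smallskip
{\it Step II. Player $P$.}
For $x<a$, every $\sigma$ earns zero, so we work on $[a,\infty)$. Take $f=f_p$ and $\gamma=f_p(l)$ in \eqref{w}. Then $w=J(l;\cdot)$ and $w(a)=0$, so \eqref{stopl} shows that $w=v_p(\cdot\,;a,l)$ on $[a,\infty)$. We claim that
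\begin{equation}\label{sign}
w\ge f_p\ \text{ on }[l,\infty)\qquad\text{and}\qquad w\le f_p\ \text{ on }[a,l).
\end{equation}
The first inequality follows from \eqref{J}, because $h_p<0$ on $[l,\infty)$. For the second, let $x\in[a,l)$. If $h_p(x)\le0$, then $h_p\le0$ on $[x,l]$, and \eqref{J} gives $w(x)\le f_p(x)$. If $h_p(x)>0$, apply Lemma \ref{lem:tan} to $f_p$ with $\phi(z)=e^{-\Phi z}$, $D_t=e^{-qt}$ and $y=x$. Here $\beta=h_p(x)/\Phi>0$. For the stopping time $\tau$ equal to $T_l^-$ on $\{T_l^-<\tau_a^-\}$ and to $\infty$ otherwise, we obtain
\[
w(x)=\E_x\big[e^{-q\tau}f_p(X_\tau)1_{\{\tau<\infty\}}\big]\le\alpha\phi(x)+\beta=f_p(x).
\]
This proves \eqref{sign}.

Now let $x\ge a$ and $\sigma\in\mathcal T_p$. The first term on the right of \eqref{stop} vanishes, and by \eqref{sign} every $\Delta_n$ in the sum is non-negative. Discard all of them except, on $\{\sigma<\tau_a^-\}$, the one with $T^{(n)}=\sigma$. Using \eqref{sign} once more, we get
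\[
w(x)\ge\E_x\Big[e^{-q\sigma}\big(f_p(X_\sigma)1_{\{X_\sigma<l\}}+w(X_\sigma)1_{\{X_\sigma\ge l\}}\big)1_{\{\sigma<\tau_a^-\}}\Big]\ge V_p(\tau_a^-,\sigma;x).\qedhere
\]
\end{proof}

By Proposition \ref{prop:unique}, no other pair of threshold strategies is an equilibrium at every starting point. We make no claim about equilibria that are not of threshold type.

\appendix

\section{Proof of Lemma \ref{lem:mart}}\label{app:mart}

Define
\[
g(x):=\gamma e^{\Phi(l-x)},\qquad k:=\lambda(g-f)1_{(-\infty,l)},\qquad K(x):=\int_0^\infty k(x+u)W(u)\diff u .
\]
Inserting the definition of $Z$ in \eqref{w} gives $w=g+K$. Since $K$ vanishes on $[l,\infty)$, it follows that
\[
r:=k+\lambda K=\lambda(w-f)1_{(-\infty,l)}.
\]
Fix $\theta_0>\Phi(q+\lambda)$. The functions $k$, $K$ and $r$ are right-continuous, and each is bounded in absolute value by a multiple of $e^{-\theta_0x}1_{\{x<l\}}$. For $k$ the bound holds because $\theta_0>\Phi$ and $f$ grows at most linearly at $-\infty$. It passes to $K$ by \eqref{W}, and then to $r$.

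For $F\in\{k,K,r\}$ and $\theta>\theta_0$, put
\[
P_tF(x):=e^{-qt}\,\E_0[F(x+X_t)],\qquad\widehat F(\theta):=\int_\R e^{\theta x}F(x)\diff x.
\]
The bound above makes all the integrals below absolutely convergent. By dominated convergence, it also makes $P_tF$ and $\int_0^tP_sF\diff s$ right-continuous in $x$. Fubini's theorem and \eqref{W} give
\[
\widehat{P_tF}=e^{t(\psi-q)}\widehat F\qquad\text{and}\qquad\widehat K=\frac{\widehat k}{\psi-q-\lambda},\qquad\text{whence}\qquad\widehat r=(\psi-q)\widehat K .
\]
Thus $P_tK-K$ and $\int_0^tP_sr\diff s$ have the same two-sided Laplace transform on $(\theta_0,\infty)$, namely $(e^{t(\psi-q)}-1)\widehat K$. They agree almost everywhere, and hence everywhere by right-continuity. Since $e^{-qt}g(X_t)$ is a martingale, we conclude that
\[
\E_x\big[e^{-qt}w(X_t)\big]-w(x)=\E_x\bigg[\int_0^te^{-qs}r(X_s)\diff s\bigg],\qquad x\in\R,\ t\ge0.
\]
By the Markov property, $M^{(1)}_t:=e^{-qt}w(X_t)-\int_0^te^{-qs}r(X_s)\diff s$ is a martingale. So is the compensated sum
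\[
M^{(2)}_t:=-\frac1\lambda\int_{(0,t]}e^{-qs}r(X_{s-})\,({\rm d}N_s-\lambda\diff s)=\sum_{n:\,T^{(n)}\le t}\Delta_n+\int_0^te^{-qs}r(X_s)\diff s,
\]
because its integrand is predictable and $\E_x\int_0^t|r(X_s)|\diff s<\infty$. Finally, $M=M^{(1)}+M^{(2)}$, and $M$ is right-continuous because $w$ is continuous. \qed

\section{Proof of Proposition \ref{prop:unique}}\label{app:unique}

{\it Step 1. The function $G$ in \eqref{G} has only one root.}
For $u,s>0$, Proposition \ref{prop:val} gives
\[
\frac{Z(u)}{Z(u+s)}=\E_s\big[e^{-q\tau_0^-}1_{\{\tau_0^-<T_{u+s}^-\}}\big].
\]
The right-hand side is non-increasing in $u$, because $T_{u+s}^-$ is. Taking the logarithmic derivative in $u$ gives $\Lambda(u)\le\Lambda(u+s)$. Hence $\Lambda$ and $A$ are non-decreasing.

Suppose that $G(\delta)=0$ and $\delta'>\delta$. Put $a:=A(\delta)$ and $a':=A(\delta')\ge a$. By \eqref{J}, and since $f_p$ and $h_p$ are decreasing,
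\begin{align*}
G(\delta')&=f_p(a')+\int_0^{\delta'}h_p(a'+u)Z(u)\diff u\\
&\le f_p(a)+\int_0^{\delta'}h_p(a+u)Z(u)\diff u=G(\delta)+\int_\delta^{\delta'}h_p(a+u)Z(u)\diff u<0.
\end{align*}
The last inequality holds because $h_p(a+\delta)<0$, by Proposition \ref{prop:exist}. So \eqref{sys} has exactly one solution.

\smallskip
{\it Step 2. Mutual best responses solve \eqref{sys}.}
Let $a$, $l$ and $x>a\vee l$ be as in the statement. By \eqref{val}, any threshold below $x\wedge\ol x_c$ earns player $C$ a positive amount. Hence $f_c(a)>0$, and so $f_p(a)>0$. Again by \eqref{val}, $v_p(x;a,m)$ is zero for $m\le a$ and positive for $m$ slightly above $a$. Hence $l>a$. Since $a<l<x$, we may differentiate \eqref{val} to obtain
\[
0=\frac{\partial v_c}{\partial a}(x;a,l)=\frac{e^{\Phi(l-x)}}{Z(l-a)}\,I(a;l),\qquad
0=\frac{\partial v_p}{\partial l}(x;a,l)=\frac{\lambda e^{\Phi(l-x)}W(l-a)}{Z(l-a)^2}\,J(l;a).
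\]
As $W(l-a)>0$, the pair $(a,l)$ solves \eqref{sys}, and Step 1 gives $(a,l)=(a^*,l^*)$. \qed

\end{document}
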